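\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theory}{Theorem}
\renewcommand{\thetheory}{\Alph{theory}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\res}{\mathrm{restricted}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Sharp weighted compactness on the Fock spaces]{Sharp weighted compactness theory of Toeplitz operators on the Fock spaces}
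\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent For every $0<p<\infty$, we determine all weights $w$ on $\mathbb{C}^n$ for which the Berezin transform detects the compactness of Toeplitz operators on the weighted Fock space $F^p_{\alpha,w}$. For these weights the criterion holds on the whole Toeplitz algebra, and single Toeplitz operators are dense in this algebra. We also find the optimal quantitative form of the criterion. If $T$ is a normalized sum of products of $m$ Toeplitz operators whose Berezin transform is at most $\delta$ at infinity, then
$$\|T\|_e\lesssim\delta^{\frac1{m+1}}e^{\kappa R}(1+R)^{(2n-1)\max\{\frac1p,1-\frac1p\}},\qquad R^2=\tfrac{2m}{\alpha(m+1)}\log\tfrac1\delta,$$
where $\kappa$ is the exponential rate of the weight. This order is attained for all $m$, $n$, $p$ and $\kappa$.
\end{abstract}
\maketitle

\section{Introduction}
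\allowdisplaybreaks[4]

This paper asks on which weighted Fock spaces, and how accurately, the Berezin transform measures the compactness of Toeplitz operators. We begin with the definitions. By a weight we mean a nonnegative, locally integrable function on $\C^n$ that is not zero almost everywhere. For $\alpha>0$, $0<p<\infty$ and a weight $w$, the weighted Fock space $F^p_{\alpha,w}$ is the space of entire functions $f$ with
$$\|f\|^p_{F^p_{\alpha,w}}:=\int_{\C^n}|f(z)|^pe^{-\frac{p\alpha}{2}|z|^2}w(z)dv(z)<\infty,$$
where $dv$ is the Lebesgue measure. Constant weights give the classical spaces $F^p_\alpha$; see \cite{Zh}. Put
$$K_z(u)=e^{\alpha\langle u,z\rangle},\qquad k_z=e^{-\frac\alpha2|z|^2}K_z,\qquad d\lambda_\alpha(u)=\left(\frac\alpha\pi\right)^ne^{-\alpha|u|^2}dv(u).$$
The Toeplitz operator with symbol $\varphi\in L^\infty:=L^\infty(\C^n)$ and the Weyl operator associated with $h\in\C^n$ are given by
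$$T_\varphi f(z):=\int_{\C^n}\varphi f\overline{K_z}d\lambda_\alpha,\qquad W_hf(z):=k_h(z)f(z-h).$$
When we say that $T_\varphi$ is bounded or compact on $F^p_{\alpha,w}$, it is understood that this integral converges absolutely for all $f\in F^p_{\alpha,w}$ and $z\in\C^n$. If every $T_\varphi$ is bounded, then the Toeplitz algebra $\cT^p_{\alpha,w}$ is the norm closure of the algebra they generate. The Berezin transform of an operator $T$ is
$$\wt T(z):=\langle Tk_z,k_z\rangle_\alpha=e^{-\frac\alpha2|z|^2}(Tk_z)(z),$$
where $\langle\cdot,\cdot\rangle_\alpha$ is the pairing of $L^2(d\lambda_\alpha)$. Note that $\wt T_\varphi$ does not depend on $p$ or $w$.

Compactness criteria in terms of $\wt T$ go back to Axler and Zheng \cite{AZ}, Engli\v{s} \cite{En} and Su\'arez \cite{Su}. On the classical Fock spaces one has the following result. Its first part is due to Bauer and Isralowitz \cite{BI}. Its second part is due to Xia \cite{Xi} for $p=2$ and to Fulsche \cite{Fu20} in general; see also \cite{Ha}.

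\begin{theory}[\cite{BI,Fu20,Xi}]\label{classical}
Let $\alpha>0$ and $1<p<\infty$. A bounded operator on $F^p_\alpha$ is compact if and only if it lies in the Toeplitz algebra and its Berezin transform vanishes at infinity. Moreover, $\{T_\varphi:\varphi\in L^\infty\}$ is dense in the Toeplitz algebra.
\end{theory}

For non-reflexive spaces we refer to Hu, Lv and Wick \cite{HLW} ($0<p\leq1$) and Fulsche \cite{Fu24} ($p=1,\infty$). The papers \cite{HLW,Is15,IMW} also treat generalized Fock spaces. There the Toeplitz operators are built from the kernel of the weighted space, and the compactness criterion involves $\langle Tk_z,k_u\rangle$ for $u\neq z$.

The weighted problem considered here was studied by Chen \cite{Ch}. For $1<q<\infty$, the class $A^{\res}_q$ of Isralowitz \cite{Is14} consists of the weights $w$ for which
$$\sup_Q\left(\int_Qwdv\right)\left(\int_Qw^{-\frac1{q-1}}dv\right)^{q-1}<\infty,$$
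where $Q$ runs over the unit cubes. We write $A^{\res}_\infty=\bigcup_qA^{\res}_q$, as in \cite{CFP}.

\begin{theory}[{\cite[Theorem 1.1]{Ch}}]\label{chen}
Suppose that $\alpha>0$, $1<p<\infty$ and $w\in A^{\res}_p$. A finite sum of finite products of Toeplitz operators with bounded symbols is compact on $F^p_{\alpha,w}$ precisely when its Berezin transform vanishes at infinity.
\end{theory}

We have two goals: to find the exact range of validity of Theorem \ref{chen}, and to replace it by an optimal estimate.

Fix $\alpha$ and $p$. We call $w$ \emph{admissible}, with rate $\kappa>0$, if there is $\psi:\C^n\to\R$ such that
$$|\psi(u)-\psi(z)|\leq\kappa|u-z|\qquad\text{and}\qquad F^p_{\alpha,w}=F^p_{\alpha,e^{p\psi}}$$
with equivalent quasi-norms. Every $w\in A^{\res}_\infty$ is admissible for all $\alpha$ and all $0<p<\infty$; see Lemma \ref{Ainfty}. Our first result assumes nothing about the weight.

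\begin{theorem}\label{main1}
Let $\alpha>0$, $0<p<\infty$, and let $w$ be any weight with $F^p_{\alpha,w}\neq\{0\}$. The following conditions are equivalent.
\begin{enumerate}
\item $w$ is admissible.
\item Every $W_h$ is bounded on $F^p_{\alpha,w}$.
\item Every $T_\varphi$ with $\varphi\in L^\infty$ is bounded on $F^p_{\alpha,w}$.
\item Every $T_\varphi$ with $\varphi\in L^\infty$ and $\lim_{|z|\to\infty}\wt T_\varphi(z)=0$ is compact on $F^p_{\alpha,w}$.
\item Condition {\rm(3)} holds, and an operator $T\in\cT^p_{\alpha,w}$ is compact if and only if $\lim_{|z|\to\infty}\wt T(z)=0$.
\end{enumerate}
\end{theorem}

Thus Theorem \ref{chen} extends to all exponents and to the closed algebra, and it fails for every non-admissible weight. Since $e^{p\psi}\in A^{\res}_q$ for all $q$, it follows that for $p>1$ the spaces in Theorem \ref{chen} are, up to renorming, the only ones on which its conclusion holds. The implication (1)$\Rightarrow$(5) rests on the following description of the Toeplitz algebra.

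\begin{theorem}\label{main2}
Let $\alpha>0$, $0<p<\infty$, and let $w$ be admissible. For a bounded operator $T$ on $F^p_{\alpha,w}$, the following conditions are equivalent.
\begin{enumerate}
\item $T\in\cT^p_{\alpha,w}$.
\item $\|W_hTW_{-h}-T\|\to0$ as $h\to0$.
\item There are Schwartz functions $\sigma_j$ such that $T_{\sigma_j*\wt T}\to T$ in norm.
\end{enumerate}
Moreover, $\cT^p_{\alpha,w}$ contains all compact operators if and only if $p>1$.
\end{theorem}

In particular, both parts of Theorem \ref{classical} hold for every admissible weight. Condition (2) and the use of convolutions come from Werner's quantum harmonic analysis \cite{We}, as applied to the unweighted spaces with $p\geq1$ in \cite{Fu20,Fu24}. In our setting the operators $W_h$ need not be uniformly bounded, and for $p<1$ there is no Bochner integral. We work instead with the entire extension of $\wt T$ to $\C^{2n}$.

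We turn to the quantitative problem. Let $\|T\|_e$ be the distance from $T$ to the compact operators. For $m\geq1$, let $\cP_m$ be the set of finite sums
$$T=\sum_iT_{\varphi_{i,1}}\cdots T_{\varphi_{i,m}}\qquad\text{with}\qquad\sum_i\prod_{j=1}^m\|\varphi_{i,j}\|_{L^\infty}\leq1.$$
Since $T_1=I$, each operator in Theorem \ref{chen} is a multiple of an element of some $\cP_m$. For $0<\delta<1$, define
\begin{equation}\label{Lambda}
\begin{gathered}
\Lambda(\delta):=\delta^{\frac1{m+1}}e^{\kappa R}(1+R)^{(2n-1)\gamma},\\
R:=\sqrt{\frac{2m}{\alpha(m+1)}\log\frac1\delta},\qquad\gamma:=\max\left\{\frac1p,1-\frac1p\right\}.
\end{gathered}
\end{equation}

\begin{theorem}\label{main3}
Let $\alpha>0$, $0<p<\infty$, $m\geq1$, and let $w$ be admissible with rate $\kappa>0$. There is $C>0$ such that, for all $T\in\cP_m$ and $0<\delta<1$, the following hold on $F^p_{\alpha,w}$.
\begin{enumerate}
\item If $\sup_{z\in\C^n}|\wt T(z)|\leq\delta$, then $\|T\|\leq C\Lambda(\delta)$.
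\item If $\limsup_{|z|\to\infty}|\wt T(z)|\leq\delta$, then $\|T\|_e\leq C\Lambda(\delta)$.
\end{enumerate}
\end{theorem}

The closest earlier estimate known to us is due to Isralowitz \cite{Is15}. For $1<p<\infty$, he bounded the essential norm of a single Toeplitz operator by powers of $\limsup_{|z|,|u|\to\infty}|\langle Tk_z,k_u\rangle|$. Theorem \ref{main3} uses only the diagonal $u=z$. In its proof, the three lines theorem shows that the kernel of $T$ is dominated by a function concentrated near $|u-z|=R$. The right power of $R$ then comes from the curvature of the sphere. Our last result shows that none of the three factors in \eqref{Lambda} can be improved.

\begin{theorem}\label{main4}
Let $\alpha>0$, $0<p<\infty$ and $m\geq1$. For an admissible weight $w$, put
$$\Omega_w(\delta):=\sup\Big\{\|T\|_e:\ T\in\cP_m,\ \limsup_{|z|\to\infty}|\wt T(z)|\leq\delta\Big\},$$
where the essential norm is taken on $F^p_{\alpha,w}$.
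\begin{enumerate}
\item For each $\kappa>0$ there is a $\kappa$-Lipschitz function $\psi$ such that $w=e^{p\psi}$ satisfies $\Omega_w(\delta)\asymp\Lambda(\delta)$ as $\delta\to0$.
\item For every admissible $w$ we have $\Omega_w(\delta)\gtrsim\delta^{\frac1{m+1}}$, and hence $\Omega_w(\delta)=\delta^{\frac1{m+1}+o(1)}$ as $\delta\to0$.
\end{enumerate}
\end{theorem}

For constant weights our proofs give the exact order of $\Omega_w$ when $p\leq1$. When $p>1$ they determine it only up to a power of $\log(1/\delta)$; see Remark \ref{unweighted}.

Section \ref{pre} contains the basic estimates. We prove Theorems \ref{main1} and \ref{main2} in Section \ref{wcpt}, Theorem \ref{main3} in Section \ref{wess}, and Theorem \ref{main4} in Section \ref{sharp}.

{\it Notation.} We write $A\lesssim B$ if $A\leq CB$, where $C$ may depend on fixed parameters such as $n,p,m,\kappa,w$, but never on $\delta$ or $R$. The relation $A\asymp B$ means $A\lesssim B\lesssim A$. The ball of radius $r$ and the unit cube centered at $z$ are $B_r(z)$ and $Q_1(z)$, and $e_1=(1,0,\dots,0)$. We identify $z\in\C^n$ with $(\re z,\im z)\in\R^{2n}$. We put $s=\min\{1,p\}$, so that the $s$-th powers of our quasi-norms are subadditive.

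\section{Preliminaries}\label{pre}

The dilation $f\mapsto f(\cdot/\sqrt\alpha)$ replaces $\alpha$ by $1$ and $\kappa$ by $\kappa/\sqrt\alpha$. We therefore assume from now on that $\alpha=1$. Write
$$f^\flat(u)=f(u)e^{-\frac12|u|^2},\qquad G(u)=e^{-\frac12|u|^2},\qquad\varepsilon_h(u)=e^{2i\im\langle u,h\rangle}.$$
Direct computation gives
\begin{equation}\label{basic}
(W_hf)^\flat(u)=e^{i\im\langle u,h\rangle}f^\flat(u-h),\qquad|(T_\varphi f)^\flat|\leq\pi^{-n}|\varphi f^\flat|*G,
\end{equation}
as well as $k_z=W_z1$ and $W_hW_z=e^{i\im\langle z,h\rangle}W_{h+z}$. We put $\tau_h\varphi=\varphi(\cdot-h)$ for functions and $\tau_hT=W_hTW_{-h}$ for operators. Then $\tau_hT_\varphi=T_{\tau_h\varphi}$, and the Berezin transform of $\tau_hT$ is $\tau_h\wt T$.

By the mean value property, the reproducing formula $f(z)=\int f\overline{K_z}d\lambda_1$ holds for entire $f$ whenever the integral converges absolutely. Applying it to $fK_h$ at $z-h$, we get the identity of Berger and Coburn \cite{BC}:
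\begin{equation}\label{weyl}
T_{\varepsilon_h}=e^{-\frac12|h|^2}W_h.
\end{equation}
We also use the standard sub-mean value estimate (see \cite{Zh}). For $\beta,q,r>0$ and entire $F$, in any dimension,
\begin{equation}\label{submean}
\sup_{B_r(z)}|F|^qe^{-\beta|\cdot|^2}\lesssim\int_{B_{2r}(z)}|F|^qe^{-\beta|\cdot|^2}dv
\end{equation}
uniformly in $z$ and $F$. It implies
\begin{equation}\label{embed}
\|Fe^{-\beta|\cdot|^2}\|_{L^1}\lesssim\|Fe^{-\beta|\cdot|^2}\|_{L^p},\qquad0<p\leq1.
\end{equation}

The next two lemmas are essentially known (see \cite{CFP,Ch2,CHW}). We prove them in the generality that we need.

\begin{lemma}\label{Ainfty}
Every $w\in A^{\res}_\infty$ is admissible for all $0<p<\infty$.
\end{lemma}
\begin{proof}
Let $w\in A^{\res}_q$ and $\widehat w(z)=\int_{Q_1(z)}wdv$. By \cite[Lemmas 3.2 and 3.4]{Is14} (see also \cite[(2.1)]{Ch}), we have $\widehat w(u)\lesssim e^{p\kappa|u-z|}\widehat w(z)$ for some $\kappa>0$. Hence $\psi(z)=\sup_u\big(\frac1p\log\widehat w(u)-\kappa|u-z|\big)$ is $\kappa$-Lipschitz and $e^{p\psi}\asymp\widehat w$. Apply \eqref{submean} with the exponents $p$ and $p/q$. In the second case, use also H\"older's inequality and the $A^{\res}_q$-condition. This gives
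$$|f^\flat(z)|^p\lesssim\int_{Q_1(z)}|f^\flat|^pdv,\qquad|f^\flat(z)|^p\widehat w(z)\lesssim\int_{Q_1(z)}|f^\flat|^pwdv.$$
Integrating against $wdv$ and $dv$ respectively, we get $\int|f^\flat|^pwdv\asymp\int|f^\flat|^p\widehat wdv$.
\end{proof}

In the sequel, $\psi$ is a real $\kappa$-Lipschitz function, and
$$X=F^p_{1,e^{p\psi}},\qquad\|f\|=\|f^\flat e^\psi\|_{L^p},\qquad\cT=\cT^p_{1,e^{p\psi}},\qquad\hat k_z=e^{-\psi(z)}k_z.$$
From \eqref{basic} and \eqref{submean} we get
\begin{equation}\label{point}
|f^\flat(z)|e^{\psi(z)}\lesssim\|f\|,\qquad\|\hat k_z\|\asymp1,\qquad\|W_h\|\leq e^{\kappa|h|}.
\end{equation}
In particular, $X$ is complete and its bounded sets are normal families.

\begin{lemma}\label{dense}
The span of $\{K_z:z\in\C^n\}$ is dense in $X$.
\end{lemma}
\begin{proof}
For $f\in X$ and $0<r<1$, the function $f_r(z)=f(rz)$ satisfies
$$|f_r^\flat(z)|e^{\psi(z)}\leq e^{(1-r)\kappa^2/2}|f^\flat(rz)|e^{\psi(rz)}.$$
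Thus $\limsup_{r\to1}\|f_r\|\leq\|f\|$. Since $f_r\to f$ pointwise, it follows that $f_r\to f$ in $X$. If $r^2<\beta<1$, then $f_r\in F^2_\beta$. The space $F^2_\beta$ embeds continuously in $X$, and its reproducing kernels are exactly the functions $K_z$. The lemma follows.
\end{proof}

We next represent operators by entire functions. For $u,z\in\C^n$, let
$$Z(u,z)=\left(\frac{u+\bar z}2,\frac{u-\bar z}{2i}\right)\in\C^{2n},\qquad\text{so that}\qquad Z(z,z)=z,\quad|\im Z(u,z)|=\frac{|u-z|}2.$$
For an entire function $B$ on $\C^{2n}$, define
$$A_B(u,z)=k_z^\flat(u)B(Z(u,z)),\qquad M_B(u,z)=|A_B(u,z)|e^{\psi(u)-\psi(z)}.$$
Let $T$ be bounded on $X$. The Taylor series of $K_z$ converges in $X$, locally uniformly in $z$, so $e^{-\langle u,z\rangle}TK_z(u)$ is entire in $(u,\bar z)$. Hence $\wt T$ has a unique entire extension to $\C^{2n}$, still denoted by $\wt T$, and
\begin{equation}\label{ext}
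(Tk_z)^\flat(u)=A_{\wt T}(u,z),\qquad|\wt T(x+iy)|\lesssim\|T\|e^{2|y|^2+2\kappa|y|}\quad(x,y\in\R^{2n}).
\end{equation}
The inequality follows from \eqref{point}. By Lemma \ref{dense}, $\wt T$ determines $T$.

For $0<\theta<1$, let $\cE_\theta$ be the space of entire functions $B$ on $\C^{2n}$ with
$$\|B\|_\theta:=\sup_{x,y\in\R^{2n}}|B(x+iy)|e^{-2\theta|y|^2}=\sup_{u,z}|A_B(u,z)|e^{\frac{1-\theta}2|u-z|^2}<\infty.$$
For a kernel $M\geq0$, let $N_p(M)=\sup_z\|M(\cdot,z)\|_{L^p}$ if $p\leq1$. If $p>1$, let $N_p(M)$ be the norm on $L^p(dv)$ of the integral operator with kernel $M$. In both cases $N_p^s$ is monotone and countably subadditive.

\begin{lemma}\label{kernel}
\begin{enumerate}
\item Every bounded operator $T$ on $X$ satisfies $\|T\|\lesssim N_p(M_{\wt T})$. If $p\leq1$, then $\|T\|\asymp N_p(M_{\wt T})$.
\item Every $B\in\cE_\theta$ is the Berezin transform of a bounded operator $T$ on $X$, and $\|T\|\leq C_\theta\|B\|_\theta$.
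\item For $\varphi\in L^\infty$ we have $\|T_\varphi\|\lesssim\|\varphi\|_{L^\infty}$. If $\varphi$ vanishes at infinity, then $T_\varphi$ is compact.
\end{enumerate}
\end{lemma}
\begin{proof}
For entire $B$ and $f\in X$, we claim that
\begin{equation}\label{schur}
\left\|e^{\psi}\int_{\C^n}|A_B(\cdot,z)||f^\flat(z)|dv(z)\right\|_{L^p}\lesssim N_p(M_B)\|f\|.
\end{equation}
For $p>1$ this is the definition of $N_p$. For $p\leq1$, note that $|A_B(u,z)f^\flat(z)|=|F(z)|e^{-|z|^2}$ with $F$ entire. By \eqref{embed} we may move the $p$-th power inside the integral, and Fubini's theorem gives \eqref{schur}. Next, the reproducing formula for the entire function $z\mapsto\overline{A_B(u,z)}e^{|z|^2/2}$ gives
\begin{equation}\label{rep}
\pi^{-n}\int_{\C^n}A_B(u,z)k_a^\flat(z)dv(z)=A_B(u,a),
\end{equation}
provided that $A_B(u,\cdot)$ grows at most exponentially.

(1) By \eqref{ext} and \eqref{rep}, $(Tf)^\flat=\pi^{-n}\int A_{\wt T}(\cdot,z)f^\flat(z)dv(z)$ for $f$ in the span of the kernels. Now use \eqref{schur} and Lemma \ref{dense}. The reverse inequality for $p\leq1$ holds because $\|M_{\wt T}(\cdot,z)\|_{L^p}=\|T\hat k_z\|$.

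(2) Define $T$ by the same integral formula with the kernel $A_B$. The integral converges locally uniformly, so $Tf$ is entire. Since
$$M_B(u,z)\leq\|B\|_\theta e^{\kappa|u-z|-\frac{1-\theta}2|u-z|^2},$$
the norm bound follows from \eqref{schur}. By \eqref{rep}, $\wt T=B$.

(3) The bound follows from \eqref{basic} and \eqref{schur} with $B=1$. If $\varphi$ is supported in a compact set $E$, then $\|T_\varphi f\|\leq C_\varphi\sup_E|f|$, so $T_\varphi$ is compact by Montel's theorem. The general case follows by truncation.
\end{proof}

For products of Toeplitz operators we use the local quantity
$$[\varphi]_z:=\|\varphi e^{-|\cdot-z|}\|_{L^\infty}.$$

\begin{lemma}\label{product}
Let $T=T_{\varphi_1}\cdots T_{\varphi_m}$ with $\varphi_j\in L^\infty$. Then
\begin{align}
|(Tk_z)^\flat(u)|&\leq C_me^{-\frac{|u-z|^2}{2(m+1)}}\prod_j\|\varphi_j\|_{L^\infty},\label{gauss}\\
|\wt T(z)|&\leq C_m\prod_j[\varphi_j]_z.\label{local}
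\end{align}
If the symbols converge pointwise and boundedly, then $Tk_z$ converges locally uniformly.
\end{lemma}
\begin{proof}
By \eqref{basic}, the left side of \eqref{gauss} is controlled by the convolution of $m+1$ copies of $G$, evaluated at $u-z$. This gives \eqref{gauss}. If $|f^\flat|\leq e^{N|\cdot-z|}$, then \eqref{basic} gives $|(T_\varphi f)^\flat|\leq C_N[\varphi]_ze^{(N+1)|\cdot-z|}$. Starting from $f=k_z$ and $N=0$, we obtain \eqref{local}. The last assertion follows from dominated convergence and Montel's theorem.
\end{proof}

For $p\leq1$ the functions $\hat k_z$ do not tend to zero weakly. The following lemma replaces the usual argument based on weak convergence.

\begin{lemma}\label{lower}
Let $T$ be bounded on $X$, and let $\{f_j\}$ be a bounded sequence in $X$ with $Tf_j\to0$ pointwise. Then $\limsup\|Tf_j\|\leq2^{1/s}\|T\|_e\limsup\|f_j\|$.
\end{lemma}
\begin{proof}
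Let $K$ be compact. Pass to a subsequence along which $\|Tf_j\|$ tends to its upper limit and $Kf_j$ converges. By Fatou's lemma,
$$\|Tf_i\|^s\leq\liminf_j\|T(f_i-f_j)\|^s\leq\|T-K\|^s\big(\|f_i\|^s+\limsup_j\|f_j\|^s\big)+\lim_j\|Kf_i-Kf_j\|^s.$$
Let $i\to\infty$ and take the infimum over $K$.
\end{proof}

\section{Weighted compactness}\label{wcpt}

In this section we prove Theorems \ref{main1} and \ref{main2}. Let $g_t(h)=(\pi t)^{-n}e^{-|h|^2/t}$. We extend $g_t$ to $\C^{2n}$ as an entire function, so that $|g_t(x+iy)|=e^{|y|^2/t}g_t(x)$. Then $\wt T_\varphi=g_1*\varphi\in\cE_{1/2}$ for $\varphi\in L^\infty$. We first treat operators whose Berezin transforms lie in some $\cE_\theta$.

\begin{lemma}\label{band}
Let $T$ be bounded on $X$ with $\wt T\in\cE_\theta$ for some $\theta<1$. Then $\|\tau_hT-T\|=O(|h|)$, and there are Schwartz functions $\sigma_\epsilon$ such that $T_{\sigma_\epsilon*\wt T}\to T$ in norm as $\epsilon\to0$.
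\end{lemma}
\begin{proof}
Put $B=\wt T$ and fix $\theta<\theta'<1$. Cauchy's estimates give $|\nabla B(x+iy)|\lesssim\|B\|_\theta e^{2\theta(|y|+1)^2}$. Hence
\begin{equation}\label{lip}
\|\tau_hB-B\|_{\theta'}\lesssim|h|\|B\|_\theta,\qquad h\in\R^{2n},
\end{equation}
and the first assertion follows from Lemma \ref{kernel}(2).

Choose a Schwartz function $\eta$ with integral $1$ and compactly supported Fourier transform, and let $\eta_\epsilon=\epsilon^{-2n}\eta(\cdot/\epsilon)$. The Fourier transform of $g_1$ has no zeros, so $\eta_\epsilon=g_1*\sigma_\epsilon$ for a Schwartz function $\sigma_\epsilon$. The symbol $\sigma_\epsilon*B$ is bounded on $\R^{2n}$, and its Toeplitz operator has Berezin transform $\int\eta_\epsilon(h)\tau_hB\,dv(h)$. By \eqref{lip}, this function is within $O(\epsilon)$ of $B$ in $\cE_{\theta'}$. We conclude by Lemma \ref{kernel}(2).
\end{proof}

The heat flow reduces the general case to this one.

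\begin{lemma}\label{heat}
Let $T$ be bounded on $X$ and $0<t\leq1$. Then $g_t*\wt T\in\cE_\theta$ for some $\theta<1$, so it is the Berezin transform of a bounded operator $T^{(t)}$. If $\|\tau_hT-T\|\to0$ as $h\to0$, then $\|T^{(t)}-T\|\to0$ as $t\to0$.
\end{lemma}
\begin{proof}
Put $B=\wt T$. By \eqref{ext} we may shift the contour of integration. For $0\leq\beta\leq1$ this gives
\begin{equation}\label{contour}
g_t*B(x+iy)=\int_{\R^{2n}}B(x-h+i\beta y)\,g_t(h+i(1-\beta)y)\,dv(h).
\end{equation}
Take $\beta=1/(1+2t)$, so that $2\beta^2+(1-\beta)^2/t=2\beta$. Then $|g_t*B(x+iy)|\lesssim\|T\|e^{2\beta|y|^2+2\kappa|y|}$, and any $\theta\in(\beta,1)$ will do.

Now assume that $\|\tau_hT-T\|\to0$, and recall that $\|\tau_hT\|\leq e^{2\kappa|h|}\|T\|$. If $p\geq1$, then $T^{(t)}$ equals the Bochner integral $\int g_t(h)\tau_hT\,dv(h)$, which tends to $T$.

Suppose that $p<1$. Put $D_h=M_{\tau_hB-B}$ and $D^*=\sup_hG(h)D_h$. Note that $|A_{\tau_hB}(u,z)|=|A_B(u-h,z-h)|$. Apply \eqref{submean} to the entire function $(u,\bar z)\mapsto TK_z(u)$. For $\nu\in\Z^{2n}$ this gives
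$$\sup_{h\in Q_1(\nu)}|A_{\tau_hB}(u,z)|^p\lesssim\iint_{|a|,|b|\leq C_n}|A_B(u-\nu+a,z-\nu+b)|^pdv(a)dv(b).$$
It follows that
$$\int_{\C^n}\sup_{h\in Q_1(\nu)}D_h(u,z)^pdv(u)\lesssim e^{2p\kappa|\nu|}\|T\|^p.$$
Multiplying by $\sup_{Q_1(\nu)}G^p$ and summing over $\nu$, we get $N_p(D^*)\lesssim\|T\|$. By \eqref{contour} with $\beta=1$,
$$M_{g_t*B-B}\leq\int D_h\,g_t(h)dv(h)\leq(D^*)^{1-p}\int D_h^p\,e^{\frac12|h|^2}g_t(h)dv(h).$$
Raise this to the power $p$, integrate in $u$, and use H\"older's inequality with the exponents $1/(1-p)$ and $1/p$. Lemma \ref{kernel}(1) then yields
$$\|T^{(t)}-T\|\lesssim\|T\|^{1-p}\int\|\tau_hT-T\|^pe^{\frac12|h|^2}g_t(h)dv(h),$$
which tends to $0$ with $t$.
\end{proof}

We can now describe the Toeplitz algebra.

\begin{proof}[Proof of Theorem \ref{main2}]
We may work on $X$. Since $\|W_h\|\leq e^{\kappa|h|}$, the operators satisfying (2) form a closed algebra. It contains every $T_\varphi$ by Lemma \ref{band}, so (1) implies (2). If (2) holds, we approximate $T$ by $T^{(t)}$ and then $T^{(t)}$ by $T_{\sigma_\epsilon*g_t*\wt T}$, using Lemmas \ref{heat} and \ref{band}. This proves (3). Finally, (3) implies (1) because $\wt T$ is bounded on $\C^n$.

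Let $p>1$ and let $T$ be compact. The formula for $W_h$ in \eqref{basic} defines a strongly continuous family of operators on $L^p(e^{p\psi}dv)$. The adjoints are operators of the same form on $L^{p'}(e^{-p'\psi}dv)$, where $p'=p/(p-1)<\infty$. Hence $W_h\to I$ strongly on $X$ and $W_h^*\to I$ strongly on $X^*$ as $h\to0$. Since $T$ and $T^*$ are compact,
$$\tau_hT-T=(W_h-I)TW_{-h}+T(W_{-h}-I)\to0$$
in norm. Thus $T\in\cT$.

For any $p$, we have
\begin{equation}\label{null}
T\hat k_z\to0\ \text{ pointwise as }|z|\to\infty,\qquad T\in\cT.
\end{equation}
Indeed, this holds for Toeplitz operators by \eqref{gauss}, and it passes to norm limits by \eqref{point}. If $p\leq1$, then $\ell(f)=\sum_{j\geq1}f^\flat(je_1)e^{\psi(je_1)}$ is a bounded functional on $X$ by \eqref{submean}. For $f=\hat k_{je_1}$ all terms of this series are positive, and one of them equals $1$. So the rank one operator $f\mapsto\ell(f)1$ violates \eqref{null} and is not in $\cT$.
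\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
(1)$\Rightarrow$(5). We work on $X$. Condition (3) holds by Lemma \ref{kernel}(3). Let $T\in\cT$. If $\wt T$ vanishes at infinity, then so do the symbols $\sigma_j*\wt T$ in Theorem \ref{main2}. Thus $T$ is a norm limit of compact operators. Conversely, if $T$ is compact, then \eqref{point}, \eqref{null} and Lemma \ref{lower} give $|\wt T(z)|\lesssim\|T\hat k_z\|\to0$.

The implication (5)$\Rightarrow$(4) is trivial. In the rest of the proof, all norms refer to $F^p_{1,w}$, which is not assumed to be complete.

(4)$\Rightarrow$(3). If $\varphi\in C_0(\C^n)$, then $\wt T_\varphi\in C_0(\C^n)$, so $T_\varphi$ is bounded. In particular, for $f\in F^p_{1,w}$ and $z\in\C^n$, the integral $\int|\varphi fK_z|d\lambda_1$ is finite for every $\varphi\in C_0(\C^n)$. This forces $fK_z\in L^1(d\lambda_1)$. Hence $T_\varphi f$ is a well-defined entire function for every $\varphi\in L^\infty$. If $\varphi_j\to\varphi$ boundedly and almost everywhere, then $T_{\varphi_j}f\to T_\varphi f$ pointwise, and Fatou's lemma gives
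\begin{equation}\label{lsc}
\|T_\varphi\|\leq\liminf_j\|T_{\varphi_j}\|.
\end{equation}
So $\varphi\mapsto\|T_\varphi\|^s$ is finite, subadditive and lower semicontinuous on $C_0(\C^n)$. By Baire's theorem and homogeneity, $\|T_\varphi\|\lesssim\|\varphi\|_{L^\infty}$ on $C_0(\C^n)$. By \eqref{lsc}, this extends to $L^\infty$.

(3)$\Rightarrow$(2). This follows from \eqref{weyl}.

(2)$\Rightarrow$(1). The function $h\mapsto\|W_h\|$ is finite and submultiplicative, and it is lower semicontinuous by Fatou's lemma. By Baire's theorem it is bounded on some ball, and hence near the origin. Therefore $\|W_h\|\leq Ce^{N|h|}$ for some $C,N>0$. Since $W_h^{-1}=W_{-h}$, every entire function $f$ satisfies
$$C^{-1}e^{-N|h|}\|f\|\leq\|W_hf\|\leq Ce^{N|h|}\|f\|,$$
where infinite values are allowed. Integrating the $p$-th powers against $e^{-p(N+1)|h|}dv(h)$, we obtain
$$\|f\|^p\asymp\int_{\C^n}|f^\flat|^p\sigma dv,\qquad\sigma(z):=\int_{\C^n}w(u)e^{-p(N+1)|u-z|}dv(u).$$
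Clearly $0<\sigma(z)\leq e^{p(N+1)|z-z'|}\sigma(z')$. As the space contains a nonzero function, $\sigma$ is finite somewhere, and hence everywhere. Thus $\psi=\frac1p\log\sigma$ is Lipschitz and $w$ is admissible.
\end{proof}

\section{Weighted essential norm estimates}\label{wess}

This section is devoted to Theorem \ref{main3}. The first step converts a bound on the diagonal into a bound on the whole kernel.

\begin{lemma}\label{three}
Let $0<\theta,\delta<1$ and $R=\sqrt{2\theta\log(1/\delta)}$. If $\|B\|_\theta\leq1$ and $|B|\leq\delta$ on $\R^{2n}$, then
$$|A_B(u,z)|\leq\delta^{1-\theta}e^{-\frac{1-\theta}2(|u-z|-R)^2},\qquad u,z\in\C^n.$$
\end{lemma}
\begin{proof}
Put $L=\log(1/\delta)$ and $t=|u-z|$. Write $Z(u,z)=x+it\omega/2$ with $x,\omega\in\R^{2n}$ and $|\omega|=1$. The function $\zeta\mapsto B(x+\zeta\omega/2)$ is bounded on the strip $0\leq\im\zeta\leq R/\theta$. Its modulus is at most $e^{-L}$ on the lower edge and at most $e^{R^2/(2\theta)}=e^L$ on the upper edge. If $t\leq R/\theta$, the three lines theorem gives
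$$\log|A_B(u,z)|\leq-L+Rt-\frac{t^2}2=-(1-\theta)L-\frac{(t-R)^2}2.$$
If $t>R/\theta$, then $Rt-R^2/2\geq(2-\theta)L\geq L$, and so
$$\log|A_B(u,z)|\leq-(1-\theta)\frac{t^2}2\leq-(1-\theta)\left(L+\frac{(t-R)^2}2\right).$$
In both cases the assertion follows.
\end{proof}

Schur's test would now give Theorem \ref{main3} with $1/s$ in place of $\gamma$, which is not optimal for $p>1$. The gain comes from the following geometric lemma. Its proof uses the classical device of continuing a Laplace-type kernel analytically to an oscillatory one, as in Stein's interpolation theorem \cite{St56}.

\begin{lemma}\label{geom}
Let $d\geq2$ and $\rho,l>0$. Let $E,E'\subset\R^d$ be Borel sets with $\dist(E,E')\geq\rho-l$. If $f,g\geq0$ vanish outside $E$ and $E'$ respectively, then
$$\iint_{|u-z|\leq\rho}f(z)g(u)\,dz\,du\leq C_d\,l^{\frac{d+1}2}\rho^{\frac{d-1}2}\|f\|_{L^2}\|g\|_{L^2}.$$
\end{lemma}
\begin{proof}
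By scaling we may take $l=1$. For $\rho\leq10$ the claim follows from Young's inequality, so let $\rho>10$ and put $r=\rho-1$. Partition $\R^d$ into cubes of diameter $\rho/10$. Each cube lies within distance $\rho$ of a bounded number of others. By the Cauchy--Schwarz inequality, we may therefore assume that $E$ and $E'$ have diameter at most $\rho/10$. By inner regularity we may assume that they are compact. We may also assume that $|u_0-z_0|\leq\rho$ for some $z_0\in E$ and $u_0\in E'$. After a rotation, $u_0-z_0$ points in the positive direction of the last axis.

Write $z=(x,x_d)\in E$ and $u=(y,y_d)\in E'$. Then $|y-x|\leq\rho/5\leq r/4$ and $y_d>x_d$. With $c(x)=\sqrt{r^2-|x|^2}$, the hypothesis gives $y_d-x_d\geq c(y-x)$. If moreover $|u-z|\leq\rho$, then
\begin{equation}\label{gap}
y_d-x_d\leq\sqrt{\rho^2-|y-x|^2}\leq c(y-x)+2.
\end{equation}
On the projections of $E$ and $E'$ to $\R^{d-1}$, define the bounded Borel functions
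$$a(x)=\max\{x_d:(x,x_d)\in E\},\qquad b(y)=\min\{y_d:(y,y_d)\in E'\}.$$
Then $D(x,y):=b(y)-a(x)-c(y-x)\geq0$. By \eqref{gap}, if $|u-z|\leq\rho$, then the three nonnegative numbers $a(x)-x_d$, $D(x,y)$ and $y_d-b(y)$ have sum at most $2$. Hence the integral in the statement is at most $e^2I(1)$, where
\begin{gather*}
I(\zeta)=\iint e^{-\zeta D(x,y)}f_0(x)g_0(y)\,dx\,dy,\\
f_0(x)=\int_{a(x)-2}^{a(x)}f(x,x_d)\,dx_d,\qquad g_0(y)=\int_{b(y)}^{b(y)+2}g(y,y_d)\,dy_d.
\end{gather*}
Here $f_0$ and $g_0$ are taken to be zero off the projections. We have $\|f_0\|_{L^2}\|g_0\|_{L^2}\leq2\|f\|_{L^2}\|g\|_{L^2}$. The function $I$ is entire, and it is bounded for $\re\zeta\geq0$ because $D\geq0$.

Let $\zeta=it$ with $t\neq0$ real. The factors $e^{ita(x)}$ and $e^{-itb(y)}$ are unimodular. What remains is the convolution with $\eta(x/r)e^{itc(x)}$, where $\eta$ is a fixed smooth function supported in $\{|x|<1/2\}$ and equal to $1$ on $\{|x|\leq1/4\}$. Its Fourier multiplier is
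$$r^{d-1}\int_{\R^{d-1}}\eta(x)e^{ir(t\sqrt{1-|x|^2}-x\cdot\xi)}dx.$$
The Fourier transform of a smooth density on the unit sphere of $\R^d$ is $O(|\cdot|^{-(d-1)/2})$; see \cite[Chapter VIII, \S3, Theorem 1]{St93}. So the multiplier is $O((r/|t|)^{(d-1)/2})$, uniformly in $\xi$. By Plancherel's theorem,
$$\big|\zeta^{\frac{d-1}2}I(\zeta)\big|\leq C_dr^{\frac{d-1}2}\|f_0\|_{L^2}\|g_0\|_{L^2},\qquad\re\zeta=0.$$
The function $\zeta^{(d-1)/2}I(\zeta)$ is holomorphic in the right half-plane, continuous on its closure, and of polynomial growth. By the Phragm\'en--Lindel\"of principle, the same bound holds at $\zeta=1$.
\end{proof}

\begin{proposition}\label{ball}
Let $\kappa>0$ and $\rho\geq1$. The kernel $J_\rho(u,z)=e^{\psi(u)-\psi(z)}\chi_{\{|u-z|\leq\rho\}}$ satisfies
$$N_p(J_\rho)\lesssim e^{\kappa\rho}\rho^{(2n-1)\gamma}.$$
\end{proposition}
\begin{proof}
For $q>0$ we have $\int_{|h|\leq\rho}e^{q\kappa|h|}dv(h)\lesssim e^{q\kappa\rho}\rho^{2n-1}$. This proves the case $p\leq1$. It also shows that $J_\rho$ has norm $O(e^{\kappa\rho}\rho^{2n-1})$ on $L^1$ and on $L^\infty$. By the Riesz--Thorin theorem, it remains to consider $p=2$.

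For $j\in\Z$, let $E_j=\{\kappa j\leq\psi<\kappa(j+1)\}$. Then $\dist(E_j,E_{j+k})\geq k-1$. For $z\in E_j$ and $u\in E_{j+k}$ we have $J_\rho(u,z)\leq e^{\kappa(k+1)}$, and $J_\rho(u,z)=0$ unless $k\leq\rho+1$. We apply Lemma \ref{geom} with $d=2n$ and $l=\rho+2-k$, and sum over $j$ by the Cauchy--Schwarz inequality. This gives
$$N_2(J_\rho)\lesssim\rho^{\frac{2n-1}2}\sum_{k\leq\rho+1}e^{\kappa(k+1)}(\rho+2-k)^{\frac{2n+1}2}\lesssim e^{\kappa\rho}\rho^{\frac{2n-1}2},$$
as required.
\end{proof}

These ingredients combine as follows.

\begin{proof}[Proof of Theorem \ref{main3}]
(1) Let $\theta=m/(m+1)$. By \eqref{gauss}, $\|\wt T\|_\theta\leq C_m$, and we may take $C_m\geq1$. Lemma \ref{three} applies to $\wt T/C_m$, with $R$ as in \eqref{Lambda}. It gives
$$M_{\wt T}\leq C_m\delta^{\frac1{m+1}}\sum_{j\geq0}e^{-\frac{j^2}{2(m+1)}}J_{R+j+1}.$$
By Lemma \ref{kernel}(1) and Proposition \ref{ball},
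$$\|T\|^s\lesssim\sum_{j\geq0}\left(\delta^{\frac1{m+1}}e^{-\frac{j^2}{2(m+1)}}e^{\kappa(R+j+1)}(R+j+1)^{(2n-1)\gamma}\right)^s\lesssim\Lambda(\delta)^s.$$

(2) Let $\eta_N(z)=\min\{1,|z|/N\}$. Let $T_N\in\cP_m$ be obtained from $T$ by multiplying the first symbol of each product by $\eta_N$. Then $T-T_N$ is compact by Lemma \ref{kernel}(3). Since $[(\eta_N-\eta_N(z))\varphi]_z\leq\|\varphi\|_{L^\infty}/N$, the estimate \eqref{local} gives $|\wt T_N-\eta_N\wt T|\leq C_m/N$ on $\C^n$. Now let $\delta<\delta'<1$. As $\eta_N\to0$ locally uniformly, we have $|\wt T_N|\leq\delta'$ on $\C^n$ for large $N$. By part (1), $\|T\|_e\leq\|T_N\|\leq C\Lambda(\delta')$. Letting $\delta'\to\delta$ completes the proof.
\end{proof}

\section{Sharpness of the estimates}\label{sharp}

In this section we prove Theorem \ref{main4}. Let $\delta$ be small, so that $R$ is large, and write
$$\delta=e^{-\frac{(m+1)R^2}{2m}},\qquad\Delta:=\delta^{\frac1{m+1}}=e^{-\frac{R^2}{2m}}.$$
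We first build a product of Toeplitz operators that moves mass from $0$ to $Re_1$. We then add about $R^{2n-1}$ rotated copies of it, and finally move the result to infinity.

Write $u=(x+iy,u')\in\C\times\C^{n-1}$, and identify a real number $a$ with $ae_1$. For real $a,b$ we then have $W_aW_b=W_{a+b}$ and $\varepsilon_a(u)=e^{2iay}$. Define
$$\phi_a(u)=e^{-\sqrt{(x-a)^2+|u'|^2}},\qquad\Theta_a(u)=\min\left\{1,\frac{1+|y|}R\right\}\phi_a(u).$$
These functions live on a tube tangent to the sphere of radius $a$. The first factor of $\Theta_a$ is small near the point of tangency, where the rotated tubes overlap most.

\begin{lemma}\label{tube}
Let $a_j=(j-\frac12)R/m$. For large $R$ there is a product $V=T_{\varphi_m}\cdots T_{\varphi_1}$ such that, on $\C^n$,
$$|\varphi_j|\lesssim\Theta_{a_j},\qquad|\wt V|\lesssim\delta\Theta_{R/2},\qquad|(V1)^\flat(u)|\lesssim\Delta e^{-|u-Re_1|},\qquad|(V1)^\flat(Re_1)|\gtrsim\Delta.$$
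\end{lemma}
\begin{proof}
Let $\rho$ be real, and let $S$ be a bounded operator such that $\wt S$ does not depend on $y$. The points $Z(u-\rho/2,u+\rho/2)$ and $u$ of $\C^{2n}$ differ only in the $y$-coordinate. So \eqref{basic} and \eqref{ext} give
\begin{equation}\label{sandwich}
(W_{\rho/2}SW_{\rho/2})^{\sim}(u)=e^{i\rho y}A_{\wt S}(u-\rho/2,u+\rho/2)=e^{-\rho^2/2}\varepsilon_\rho(u)\wt S(u).
\end{equation}
Separating variables, we also get $g_1*(\varepsilon_\rho\phi_a)=e^{-\rho^2}\varepsilon_\rho\cdot(g_1*\phi_a)$. Comparing Berezin transforms, we conclude that
\begin{equation}\label{factor}
T_{\varepsilon_\rho\phi_a}=e^{-\rho^2/2}W_{\rho/2}T_{\phi_a}W_{\rho/2}.
\end{equation}

Let $q(t)=(t-1)(t-e^{-1-1/m})=c_0+c_1t+c_2t^2$, and define
$$\varphi_j=\varepsilon_{R/m}\,q(\varepsilon_{1/R})\,\phi_{a_j}=\sum_{l=0}^2c_l\,\varepsilon_{R/m+l/R}\,\phi_{a_j}.$$
Since $q(1)=0$, we have $|\varphi_j|\lesssim\Theta_{a_j}$. For $\mathbf l=(l_1,\dots,l_m)\in\{0,1,2\}^m$, put $c_{\mathbf l}=\prod_jc_{l_j}$, $|\mathbf l|=\sum_jl_j$, $\rho_j=R/m+l_j/R$ and $\rho=\sum_j\rho_j$. We expand $V$ by \eqref{factor} and move the Weyl operators to the two ends. The result is
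\begin{equation}\label{expand}
V=\sum_{\mathbf l}c_{\mathbf l}\,e^{-\frac12\sum_j\rho_j^2}\,W_{\rho/2}S_{\mathbf l}W_{\rho/2},\qquad S_{\mathbf l}=T_{\phi_{b_m}}\cdots T_{\phi_{b_1}},
\end{equation}
where
$$b_j=a_j+\frac\rho2-\Big(\rho_1+\dots+\rho_{j-1}+\frac{\rho_j}2\Big)=\frac R2+O(R^{-1}).$$
We also have
\begin{equation}\label{squares}
\frac12\sum_j\rho_j^2=\frac{R^2}{2m}+\frac{|\mathbf l|}m+O(R^{-2}),\qquad\frac{\rho^2}2=\frac{R^2}2+|\mathbf l|+O(R^{-2}).
\end{equation}

The symbols of $S_{\mathbf l}$ do not depend on $y$, so neither does $\wt S_{\mathbf l}$. Moreover, $[\phi_a]_u\leq\phi_a(u)$ and $|\phi_{b_j}-\phi_{R/2}|\lesssim R^{-1}\phi_{R/2}$. By \eqref{local} and multilinearity,
$$|\wt S_{\mathbf l}|\lesssim\phi_{R/2},\qquad|\wt S_{\mathbf l}-\wt S_{\mathbf 0}|\lesssim R^{-1}\phi_{R/2}.$$
Together with \eqref{sandwich}, \eqref{expand} and \eqref{squares}, this shows that
$$\wt V=\delta\varepsilon_R\Big(q\big(e^{-1-1/m}\varepsilon_{1/R}\big)^m\wt S_{\mathbf 0}+O(R^{-1}\phi_{R/2})\Big).$$
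Since $q(e^{-1-1/m})=0$, we obtain $|\wt V|\lesssim\delta\Theta_{R/2}$.

Finally, $W_{\rho/2}S_{\mathbf l}W_{\rho/2}=W_\rho S'_{\mathbf l}$, where $S'_{\mathbf l}$ is the product with the symbols $\phi_{b_j-\rho/2}$. Hence
$$(W_{\rho/2}S_{\mathbf l}W_{\rho/2}1)^\flat(u)=e^{i\rho y}(S'_{\mathbf l}1)^\flat(u-\rho),$$
and the third estimate follows from \eqref{gauss}. As $R\to\infty$, both $b_j-\rho/2$ and $R-\rho$ tend to $0$. By Lemma \ref{product},
$$\Delta^{-1}(V1)^\flat(Re_1)\to q(e^{-1/m})^m\langle T_{\phi_0}^m1,1\rangle_1.$$
This limit is not zero, because $q(e^{-1/m})\neq0$ and $T_{\phi_0}$ is positive and injective on $F^2_1$.
\end{proof}

\begin{lemma}\label{overlap}
Let $R\geq1$, and let $\Xi$ be a $1$-separated subset of $\{\xi\in\C^n:|\xi|=R\}$. For $\xi\in\Xi$, let $U_\xi$ be a unitary matrix with $U_\xi\xi=Re_1$. If $R/(2m)\leq a\leq R$, then
$$\sum_{\xi\in\Xi}\Theta_a(U_\xi z)\lesssim1,\qquad z\in\C^n.$$
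\end{lemma}
\begin{proof}
Put $r=|z|$. If $r\leq a/2$, then each of the $O(R^{2n-1})$ terms is at most $e^{-a/2}$, and we are done. Let $r>a/2$. Choose a unitary $U$ with $Uz=re_1$, and put $v_\xi=(r/R)U\xi$. The vectors $v_\xi$ and $U_\xi z$ have the same length and conjugate first coordinates, so $\Theta_a(U_\xi z)=\Theta_a(v_\xi)$. The points $v_\xi$ are $\frac1{4m}$-separated and lie on the sphere $x^2+y^2+|u'|^2=r^2$.

Partition the $(x,u')$-space into unit cubes. Let $Q$ be one of them, at distance $t$ from $(a,0)$. The oscillation of $x^2+|u'|^2$ on $Q$ is $O(R+t)$. So the points $v_\xi$ lying over $Q$ satisfy $y_1\leq|y|\leq y_2$ for some $y_1,y_2\geq0$ with $y_2^2-y_1^2\lesssim R+t$. There are $O(1+y_2-y_1)$ such points. Their contribution to the sum is therefore at most a constant times
$$e^{-t}\left(1+\frac{(y_2-y_1)(1+y_2)}R\right)\lesssim e^{-t}(1+t).$$
Summing over $Q$ finishes the proof.
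\end{proof}

From now on, the sign $\pm$ means $+$ if $p\leq2$ and $-$ if $p>2$. Put $\|f\|_0=\|f^\flat e^{\pm\kappa|\cdot|}\|_{L^p}$.

\begin{proposition}\label{model}
For small $\delta$ there are $T_0\in\cP_m$ and a nonzero finite linear combination $f$ of kernels such that $|\wt T_0|\leq\delta$ on $\C^n$ and $\|T_0f\|_0\gtrsim\Lambda(\delta)\|f\|_0$.
\end{proposition}
\begin{proof}
Let $L\geq4$ be a constant to be chosen, and let $\Xi$ be a maximal $L$-separated subset of $\{|\xi|=R\}$. Let $V_\xi$ be the product in Lemma \ref{tube} with the symbols $\varphi_j\circ U_\xi$, and put $S=\sum_{\xi\in\Xi}V_\xi$. Then $\wt V_\xi=\wt V\circ U_\xi$ and $V_\xi1=(V1)\circ U_\xi$. Lemmas \ref{tube} and \ref{overlap} give $|\wt S|\lesssim\delta$. They also give, for $\xi\in\Xi$,
\begin{equation}\label{peaks}
|(S1)^\flat(\xi)|\geq\Delta\Big(c-C\sum_{\xi'\in\Xi\setminus\{\xi\}}e^{-|\xi-\xi'|}\Big)\gtrsim\Delta,
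\end{equation}
once $L$ is fixed large enough, independently of $R$. With this choice, $\#\Xi\asymp R^{2n-1}$.

Let $\omega_\xi$, $\xi\in\Xi$, be independent random variables, uniformly distributed on the $m$-th roots of unity. The expectation of $\omega_{\xi_1}\cdots\omega_{\xi_m}$ is $1$ if $\xi_1=\dots=\xi_m$, and $0$ otherwise. Hence
$$S=\mathbb E\,T_{\Phi_m}\cdots T_{\Phi_1},\qquad\Phi_j=\sum_{\xi\in\Xi}\omega_\xi\,\varphi_j\circ U_\xi.$$
This is a finite convex combination, and $\|\Phi_j\|_{L^\infty}\lesssim1$ by Lemma \ref{overlap}. So for a small constant $c'>0$, both $c'S$ and its $F^2_1$-adjoint $c'S^*$ belong to $\cP_m$ and have Berezin transforms bounded by $\delta$.

If $p\leq2$, take $T_0=c'S$ and $f=1$. We apply \eqref{submean} on the disjoint balls $B_2(\xi)$. By \eqref{peaks},
$$\|T_01\|_0\gtrsim\Delta e^{\kappa R}R^{\frac{2n-1}p}\asymp\Lambda(\delta).$$

If $p>2$, take $T_0=c'S^*$ and $f=\sum_\xi\beta_\xi k_\xi$, where $\beta_\xi=(S1)^\flat(\xi)/|(S1)^\flat(\xi)|$. By \eqref{point} and \eqref{peaks},
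$$\|T_0f\|_0\gtrsim|S^*f(0)|=|\langle f,S1\rangle_1|\gtrsim\Delta R^{2n-1}.$$
On the other hand, $|f^\flat(u)|e^{-\kappa|u|}\lesssim e^{-\kappa R}\sum_\xi e^{-|u-\xi|}$. The last sum is bounded and has integral $O(R^{2n-1})$. Thus $\|f\|_0\lesssim e^{-\kappa R}R^{(2n-1)/p}$, and the assertion follows.
\end{proof}

It remains to pass from norms to essential norms.

\begin{proof}[Proof of Theorem \ref{main4}]
(1) The upper bound is Theorem \ref{main3}. For the lower bound, put
$$z_j=10^je_1\quad(j\geq1),\qquad\psi=\pm\kappa\dist(\cdot,\{z_j\}_{j\geq1}),\qquad\eta_j=\max\{0,1-2^{-j}|\cdot-z_j|\}.$$
Take $T_0$ and $f$ from Proposition \ref{model}. Let $T$ be obtained from $T_0$ by replacing each symbol $\varphi$ by $\varphi^\#=\sum_j\eta_j\,\tau_{z_j}\varphi$. The functions $\eta_j$ have disjoint supports, so $T\in\cP_m$.

If $|z-z_j|\leq2^{j+1}$, then $z$ is at distance at least $2^j$ from the support of every $\eta_i$ with $i\neq j$. Hence $[\varphi^\#-\eta_j(z)\tau_{z_j}\varphi]_z\lesssim2^{-j}\|\varphi\|_{L^\infty}$. By \eqref{local} and multilinearity,
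$$\wt T(z)=\eta_j(z)^m\wt T_0(z-z_j)+O(2^{-j}).$$
If $z\to\infty$ outside these balls, then the distance from $z$ to the union of the supports tends to infinity, and \eqref{local} gives $\wt T(z)\to0$. Consequently, $\limsup_{|z|\to\infty}|\wt T(z)|\leq\delta$.

Let $f_j=W_{z_j}f$. The functions $\psi(\cdot+z_j)$ are bounded in modulus by $\kappa|\cdot|$ and converge pointwise to $\pm\kappa|\cdot|$. So $\|f_j\|\to\|f\|_0$ by dominated convergence. Next, $\varphi^\#(\cdot+z_j)\to\varphi$ pointwise and boundedly, so $W_{-z_j}Tf_j\to T_0f$ pointwise by Lemma \ref{product}. Fatou's lemma gives $\liminf\|Tf_j\|\geq\|T_0f\|_0$. Finally, $Tf_j\to0$ pointwise by \eqref{gauss}. By Lemma \ref{lower},
$$\|T\|_e\gtrsim\frac{\|T_0f\|_0}{\|f\|_0}\gtrsim\Lambda(\delta).$$

(2) Now let $\psi$ be any $\kappa$-Lipschitz function, and let $|h|=R$. After replacing $h$ by $-h$ if necessary, we have $\psi(z+h)\geq\psi(z)$ along a sequence of points $z$ tending to infinity. By \eqref{weyl},
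$$T:=(T_{\varepsilon_{h/m}})^m=\Delta W_h,\qquad|\wt T|\equiv\Delta e^{-R^2/2}=\delta.$$
Along the chosen sequence, $\|T\hat k_z\|\asymp\Delta e^{\psi(z+h)-\psi(z)}\geq\Delta$. By \eqref{null} and Lemma \ref{lower}, $\|T\|_e\gtrsim\Delta$. The last assertion follows from Theorem \ref{main3}, since $\Lambda(\delta)=\delta^{\frac1{m+1}+o(1)}$.
\end{proof}

\begin{remark}\label{unweighted}
Let $w$ be constant. The construction in this section remains valid for $\kappa=0$. An upper bound follows directly from Lemmas \ref{three} and \ref{kernel}(1), with Young's inequality when $p>1$. Thus, on the classical Fock space $F^p_\alpha$,
$$\delta^{\frac1{m+1}}\Big(\log\frac1\delta\Big)^{(n-\frac12)\gamma}\lesssim\Omega_w(\delta)\lesssim\delta^{\frac1{m+1}}\Big(\log\frac1\delta\Big)^{(n-\frac12)/s},\qquad\delta\to0.$$
In particular, a logarithmic factor is necessary even without a weight. The two bounds agree for $0<p\leq1$. For $1<p<\infty$ we do not know the exact power of the logarithm in the unweighted case, since Proposition \ref{ball} requires $\kappa>0$.
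\end{remark}

\end{document}
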